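\documentclass[a4paper,10pt,reqno]{amsart}

\usepackage[UKenglish]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\modulus}[1]{\lvert #1 \rvert}
\newcommand{\duality}[2]{\langle #1, #2 \rangle}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{conditions}[definition]{Conditions}
\numberwithin{equation}{section}

\begin{document}

\title[Persistent irreducibility and duality]{A short proof of the duality characterization of persistent irreducibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
    Arora and Gl\"uck showed that persistent irreducibility of an individually eventually positive $C_0$-semigroup can be detected by testing its orbits against positive functionals at large times. Their proof rests on the theory of operator ranges.

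    In this note, we derive the full theorem from a single application of Baire's theorem to a closed cone of pairs of positive vectors. The argument needs no operator ranges, gauge norms, or integrals. It also covers semigroups that are not real and, in dimension at least two, semigroups without any time regularity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Eventual positivity}

Consider a $C_0$-semigroup $(e^{tA})_{t\ge0}$ on a Banach lattice $E$. One calls it \emph{individually eventually positive} if every orbit that starts in the positive cone lies in this cone from some time on. The systematic study of such semigroups goes back to Daners, Gl\"uck, and Kennedy \cite{DGK}. The time in question may depend on the orbit in an essential way \cite[Examples~5.7 and~5.8]{DGK}, so arguments for positive operators do not carry over just by waiting long enough.

\subsection*{Irreducibility and duality}

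For a positive semigroup, irreducibility is equivalent to the condition that $t\mapsto\duality{\varphi}{e^{tA}f}$ is not identically zero whenever $f\in E$ and $\varphi\in E'$ are positive and non-zero; see \cite[Section~C-III.3]{Nagel}. Arora and Gl\"uck found the counterpart for individually eventually positive semigroups \cite[Theorem~3.6]{AG24}: these functions all take non-zero values at arbitrarily large times if and only if the semigroup is \emph{persistently irreducible}. This is the starting point for the spectral theory of such semigroups in \cite[Section~4]{AG24} and \cite{Arora}.

The difficult direction asks for an eventually invariant closed ideal when $\duality{\varphi}{e^{tA}f}$ vanishes for large $t$. In \cite{AG24}, one rescales the semigroup and takes the closure of the principal ideal $E_h$ generated by $h=\int_{t_1}^\infty e^{tA}f\,\mathrm{d}t$. To pass to the closure, one needs a common time after which all orbits that start in $E_h$ lie in $E_h$. This is obtained by endowing $E_h$ with its gauge norm and applying a uniformization theorem for operator ranges \cite[Theorem~2.6 and Lemma~3.7]{AG24}. That theorem relies on weighted intersections of operator ranges \cite[Proposition~2.5]{AG24} and on results about their pre-images and countable unions \cite[Propositions~2.5 and~2.6]{AG23}. The case $h=0$ requires a second Baire argument, on another principal ideal.

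We know of no other proof in the literature. Arnold \cite[Theorem~2.1]{Arnold} recently gave a condensed proof of a variant of the uniformization theorem, also by means of operator ranges.

\subsection*{Contributions and organization of the article}

We replace the construction above by the closed cone
\[
    \big\{(x,y)\in E_+\times E_+ : \duality{\varphi}{e^{sA}(x+y)}=0 \text{ for all } s\ge t_0\big\}.
\]
The second component serves as a slack variable, which ensures that the first components span an ideal. At the same time, the cone is complete in the norm of $E\times E$, so Baire's theorem applies to it directly. Hence no new norm is needed, nor a vector that generates the ideal. The rescaling, the integral, and the second Baire argument disappear along with the operator ranges.

Section~\ref{sec:cones} contains the Baire argument, and Section~\ref{sec:irreducibility} the statement and proof of the theorem. Apart from the theorems of Baire and Hahn--Banach, we only use elementary properties of Banach lattices.

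\subsection*{Notation and terminology}

The scalar field may be real or complex. We write $E_+$ for the positive cone of a Banach lattice $E$, and $f\gneq0$ for $f\in E_+\setminus\{0\}$. An \emph{ideal} is a vector subspace $I$ such that $\modulus{g}\le\modulus{f}$ and $f\in I$ imply $g\in I$. The closure of an ideal is an ideal, and the ideals $\{0\}$ and $E$ are called \emph{trivial}. See \cite[Chapter~II]{Schaefer} for background. By a \emph{cone} we mean a non-empty set that is stable under addition and under multiplication by scalars in $[0,\infty)$.

\section{Eventual inclusion of cones in subspaces}
\label{sec:cones}

The following lemma is a standard category argument. The case $P=X$ appears in \cite[Proposition~2.2]{AG24}; see \cite{Peruzzetto} for related results.

\begin{lemma}
    \label{lem:baire}
    Let $S_t\colon X\to Y$, $t\ge0$, be bounded linear operators between Banach spaces, let $P\subseteq X$ be a closed cone, and let $W\subseteq Y$ be a closed vector subspace. Suppose that each $p\in P$ satisfies $S_tp\in W$ for all sufficiently large $t$.

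    Then there exists $n\in\bbN$ such that $S_tP\subseteq W$ for all $t\ge n$.
\end{lemma}

\begin{proof}
    The closed subspaces $V_n:=\bigcap_{t\ge n}S_t^{-1}(W)$ cover the complete metric space $P$. By Baire's theorem, some $V_n$ contains a relative neighbourhood in $P$ of a point $p\in P$. Given $q\in P$, both $p$ and $p+\varepsilon q$ thus lie in $V_n$ for small $\varepsilon>0$, and so $q\in V_n$.
\end{proof}

\section{Persistent irreducibility of $C_0$-semigroups}
\label{sec:irreducibility}

We use the notions and the numbering of conditions from \cite[Section~3]{AG24}.

\begin{definition}
    Let $(e^{tA})_{t\ge0}$ be a $C_0$-semigroup on a Banach lattice $E$. A closed ideal $I$ is \emph{eventually invariant} if there is $t_0\ge0$ such that $e^{tA}I\subseteq I$ for all $t\ge t_0$, and \emph{invariant} if one can take $t_0=0$. The semigroup is
    \begin{enumerate}[label=\upshape(\alph*)]
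        \item \emph{irreducible} if every invariant closed ideal is trivial;
        \item \emph{persistently irreducible} if every eventually invariant closed ideal is trivial.
    \end{enumerate}
\end{definition}

Allowing $t_0$ to depend on the vector in $I$ gives the same notion of eventual invariance, by Lemma~\ref{lem:baire} with $P=W=I$.

\begin{conditions}
    \label{con:irreducibility}
    For a $C_0$-semigroup $(e^{tA})_{t\ge0}$ on a Banach lattice $E$, consider the following properties, in which $f$ and $\varphi$ range over all $0\lneq f\in E$ and all $0\lneq\varphi\in E'$.
    \begin{enumerate}[label=\upshape(\roman*)]
        \item\label{itm:irred} Irreducibility.
        \item\label{itm:some} One has $\duality{\varphi}{e^{tA}f}\ne0$ for some $t\ge0$.
        \item\label{itm:pers} Persistent irreducibility.
        \item\label{itm:large-or-0} For every $t_0\ge0$, one has $\duality{\varphi}{e^{tA}f}\ne0$ for some $t\in\{0\}\cup[t_0,\infty)$.
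        \item\label{itm:large} For every $t_0\ge0$, one has $\duality{\varphi}{e^{tA}f}\ne0$ for some $t\ge t_0$.
    \end{enumerate}
\end{conditions}

For completeness, we first recall the easy implications together with their usual proof; cf.\ \cite[Proposition~3.3]{AG24}.

\begin{proposition}
    \label{prop:general}
    Every $C_0$-semigroup on a Banach lattice $E$ satisfies
    \ref{itm:large}~$\Rightarrow$~\ref{itm:large-or-0} $\Rightarrow$~\ref{itm:pers} $\Rightarrow$~\ref{itm:irred}
    and
    \ref{itm:large-or-0}~$\Rightarrow$~\ref{itm:some} $\Rightarrow$~\ref{itm:irred}.
\end{proposition}

\begin{proof}
    Only ``\ref{itm:large-or-0} $\Rightarrow$ \ref{itm:pers}'' and ``\ref{itm:some} $\Rightarrow$ \ref{itm:irred}'' need an argument. Let $I$ be a non-trivial closed ideal with $e^{tA}I\subseteq I$ for all $t\ge t_0$. Pick $0\lneq f\in I$ and, by the Hahn--Banach theorem, a non-zero $\psi\in E'$ that annihilates $I$. Then $\varphi:=\modulus{\psi}\gneq0$ also annihilates $I$, because $\duality{\varphi}{x}=\sup_{\modulus{z}\le x}\modulus{\duality{\psi}{z}}$ for $x\in E_+$. Thus $\duality{\varphi}{e^{tA}f}=0$ for $t=0$ and for all $t\ge t_0$. This violates~\ref{itm:large-or-0}, and it violates~\ref{itm:some} if $t_0=0$.
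\end{proof}

The following is \cite[Theorem~3.6]{AG24}, without the assumption made there that the semigroup be real.

\begin{theorem}[Arora--Gl\"uck]
    \label{thm:main}
    If $(e^{tA})_{t\ge0}$ is an individually eventually positive $C_0$-semigroup on a Banach lattice $E$, then Conditions~\ref{con:irreducibility} are related as follows:
    \[
        \begin{array}{ccccc}
            \text{\ref{itm:pers}} & \Longleftrightarrow & \text{\ref{itm:large-or-0}} & \Longleftrightarrow & \text{\ref{itm:large}} \\[2pt]
            \Downarrow & & \Downarrow & & \\[2pt]
            \text{\ref{itm:irred}} & \Longleftarrow & \text{\ref{itm:some}} & &
        \end{array}
    \]
\end{theorem}

\begin{proof}
    In view of Proposition~\ref{prop:general}, we have to show ``\ref{itm:pers} $\Rightarrow$ \ref{itm:large}''. Assume~\ref{itm:pers}, and suppose that $f\gneq0$, $\varphi\gneq0$, and $t_0\ge0$ satisfy $\duality{\varphi}{e^{sA}f}=0$ for all $s\ge t_0$. Consider the closed ideal $N:=\{g\in E:\duality{\varphi}{\modulus{g}}=0\}\ne E$ and the closed cone
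    \[
        P:=\big\{(x,y)\in E_+\times E_+ : \duality{\varphi}{e^{sA}(x+y)}=0 \text{ for all } s\ge t_0\big\}.
    \]
    Let $D$ be the cone of first components of elements of $P$. If $(x,y)\in P$ and $0\le z\le x$, then $(z,\,y+x-z)\in P$, so $z\in D$. Hence $\operatorname{span}D=\{g\in E:\modulus{g}\in D\}$ is an ideal. Its closure $J$ is non-zero, since $(f,0)\in P$.

    Let $(x,y)\in P$. For all sufficiently large $t\ge t_0$, both $e^{tA}x$ and $e^{tA}y$ are positive. For such $t$, the semigroup law gives $(e^{tA}x,e^{tA}y)\in P$, and moreover
    \[
        0\le\duality{\varphi}{e^{tA}x}\le\duality{\varphi}{e^{tA}(x+y)}=0.
    \]
    Thus $e^{tA}x\in J\cap N$. Lemma~\ref{lem:baire}, applied to $S_t(x,y):=e^{tA}x$, yields $n\in\bbN$ such that $e^{tA}D\subseteq J\cap N$ for all $t\ge n$. By linearity and continuity,
    \begin{equation}
        \label{eq:key}
        e^{tA}J\subseteq J\cap N\qquad\text{for all }t\ge n.
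    \end{equation}

    By~\eqref{eq:key}, $J$ is eventually invariant, so $J=E$. Now~\eqref{eq:key} shows that $N$ is eventually invariant, so $N=\{0\}$. Therefore $e^{tA}=0$ for all $t\ge n$, and~\ref{itm:pers} forces every closed ideal of $E$ to be trivial.

    This is impossible. Indeed, $\dim E\ge2$ because a scalar exponential never vanishes, so there is a real vector $g\ne0$ with $\duality{\varphi}{g}=0$. As $N=\{0\}$, we have $\duality{\varphi}{g^+}=\duality{\varphi}{g^-}>0$. The closed ideal $\{z\in E:\modulus{z}\wedge g^-=0\}$ thus contains $g^+\ne0$ but not $g^-$.
\end{proof}

\begin{remark}
    For a positive semigroup, $J$ is the set of all $g\in E$ such that $\duality{\varphi}{e^{sA}\modulus{g}}=0$ for all $s\ge t_0$. Null ideals of this kind are a classical tool in the study of irreducibility, and their invariance is immediate. The cone $P$ adapts them to the eventually positive case. The use of Baire's theorem to make eventual invariance pass to a closure, and the exclusion of nilpotent semigroups at the end, are ideas from~\cite{AG24}.
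\end{remark}

\begin{remark}
    Strong continuity entered the proof only to rule out $\dim E=1$ in the last paragraph. If $\dim E\ge2$, Theorem~\ref{thm:main} therefore holds, with the same proof, for every individually eventually positive family of bounded linear operators $T_t$ with $T_0=\operatorname{id}$ and $T_{s+t}=T_sT_t$, indexed by $[0,\infty)$ or by $\bbN_0$. In particular, it holds for the powers of a single operator. In dimension one, the family with $T_t=0$ for all $t>0$ satisfies~\ref{itm:pers} but not~\ref{itm:large}.
\end{remark}

\end{document}
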